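\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}

\begin{document}
\title[Self-dual maximal ideals]{Self-dual maximal ideals and closed ideals of colength two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi related the self-duality of the maximal ideal of a one-dimensional Cohen--Macaulay local ring to the existence of a Gorenstein subring of colength one. We give a short proof of his theorem, based on two computations of colon ideals. The infinite coefficient field in his statement is replaced by the assumption that $R/\m^2$ contains a field, and an example shows that this assumption cannot simply be deleted. We also give a direct proof of his theorem on subrings of colength two.
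\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring admitting a canonical module $\omega$. We write $M^\dag=\Hom_R(M,\omega)$, and say that $M$ is \emph{self-dual} when $M\cong M^\dag$. Length is denoted by $\ell$, and the total quotient ring by $Q(-)$.

In dimension zero, self-duality of $\m$ characterizes, under mild hypotheses, the quotients of artinian Gorenstein rings by their socles. This is due to Teter \cite{T}, Huneke--Vraciu \cite{HV} and Ananthnarayan--Avramov--Moore \cite{AAM}; Ananthnarayan \cite{A} treated quotients by ideals of length two. Kobayashi \cite{K} found that in dimension one Gorenstein subrings play the corresponding role, and introduced the following invariant.

\begin{dfn}
The number $bg(R)$ is the infimum of $\ell_S(R/S)$ over all Gorenstein local subrings $(S,\n)$ of $R$ such that $R$ is a finite $S$-module, $R\subseteq Q(S)$, and the map $S/\n\to R/\m$ is bijective.
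\end{dfn}

Our purpose is to give a simple proof of the main theorem of that paper, \cite[Theorem 1.4]{K}, in the following slightly stronger form.

\begin{thm}\label{thA}
For a one-dimensional Cohen--Macaulay local ring $(R,\m,k)$ with canonical module $\omega$, consider these statements.
\begin{itemize}
\item[(1)] $bg(R)\le1$.
\item[(2)] $R$ is Gorenstein, or $R\cong\End_S(\n)$ for some one-dimensional Gorenstein local ring $(S,\n)$.
\item[(3)] $R$ is Gorenstein, or $\m$ is self-dual.
\item[(4)] $R$ is Gorenstein, or there is an exact sequence $0\to\omega\to\m\to k\to0$.
\item[(5)] Some ideal $I\cong\omega$ satisfies $\ell_R(R/I)\le2$.
\end{itemize}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)\Leftrightarrow(5)$. All five are equivalent if $R/\m^2$ contains a field, and in particular if $R$ has a coefficient field.
\end{thm}

In \cite{K}, the implications $(2)\Rightarrow(1)$ and $(5)\Rightarrow(1)$ are stated for rings with an infinite coefficient field. The proof there uses the reflexivity of $R$ over $S$, an analysis of free summands by the Krull--Schmidt theorem, change of rings for canonical modules, and Vasconcelos' decomposition of $\m/x\m$. Recently Dey--Kumashiro \cite[Theorem 3.14]{DK} recovered $(1)\Rightarrow(5)$ from a more general inequality, by applying canonical duality over $S$ to the conductor $S:R$.

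Our proof needs none of these tools. For non-Gorenstein $R$ we pass through a condition which mentions neither a canonical module nor a second ring:
\begin{equation}\tag{$*$}
\text{there is a proper ideal $I$ with $\ell_R(R/I)\le2$ and $I:I=R$.}
\end{equation}
An ideal with $I:I=R$ is called \emph{closed} \cite{BV}. The ideal $\n$ in (2) is closed tautologically, and the ideal $I$ in (5) is closed because $\End_R(\omega)=R$. The content of the theorem then lies in the two lines
\[
S:\n=(S:R):\n=\n:\n,\qquad\qquad \m\subseteq I:\m\subseteq I:I=R,
\]
which compute the Cohen--Macaulay types of $S$ and of $I$.

Several ingredients are borrowed. The subring $k+I$, the use of $I:I=R$ to show that it is Gorenstein, and the step $(3)\Rightarrow(4)$ come from \cite{K}. The comparison of $S:\n$ with $\n:\n$ goes back to Bass \cite{B}. The second line above is a special case of the argument that an irreducible closed ideal is canonical; see \cite[Proposition 5.5]{BGHHV}, and \cite{HK} for the underlying theory. Our contribution is the reduction of the theorem to these two computations.

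Similar computations prove the second main theorem of Kobayashi, \cite[Theorem 1.6]{K}. There $R$ is assumed complete, and the converse requires an infinite coefficient field.

\begin{thm}\label{thB}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with a canonical module. If $bg(R)\le2$, then $R$ has a self-dual ideal $\fa$ with $\ell_R(R/\fa)\le2$. The converse holds if $R$ contains a field.
\end{thm}

Section 2 contains the whole proof of Theorem \ref{thA}, and Section 3 that of Theorem \ref{thB}. In Section 4 we show that $(5)\Rightarrow(1)$ can fail in mixed characteristic.

\section{Proof of Theorem \ref{thA}}

Let $(A,\p)$ be a one-dimensional Cohen--Macaulay local ring. A \emph{fractional ideal} is a finitely generated submodule of $Q(A)$ containing a non-zerodivisor. All colons are taken in $Q(A)$, so that $J:L\cong\Hom_A(L,J)$ for fractional ideals $J$ and $L$. Applying $\Hom_A(-,J)$ to $0\to\p\to A\to A/\p\to0$ gives
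\[
(J:\p)/J\cong\Ext^1_A(A/\p,J).
\]
This module is nonzero, and its length is by definition the type of $J$. Canonical modules are exactly the faithful maximal Cohen--Macaulay modules of type one, and their endomorphism ring is $A$ \cite[3.3.13, 3.3.4]{BH}. Hence:
\begin{itemize}
\item[(F)] $J$ is a canonical module if and only if $\ell_A((J:\p)/J)=1$, and then $J:J=A$. In particular, $A$ is Gorenstein if and only if $\ell_A((A:\p)/A)=1$.
\end{itemize}

From now on $(R,\m,k)$ is as in Theorem \ref{thA}. We record a routine fact about its subrings.

\begin{rem}\label{sub}
Let $S$ be a subring which contains an $\m$-primary ideal of $R$ and over which $R$ is module-finite. By the Eakin--Nagata theorem \cite[Theorem 3.7]{M}, a subring over which a noetherian ring is module-finite is noetherian. By integrality, $S$ is local of dimension one with maximal ideal $\m\cap S$. Choose a non-zerodivisor $a\in\m$ with $aR\subseteq S$. It shows that $S$ is Cohen--Macaulay and that $Q(S)=S[1/a]=R[1/a]=Q(R)$.
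\end{rem}

The two computations are as follows.

\begin{lem}\label{ring}
Let $(S,\n)$ be a one-dimensional Cohen--Macaulay local ring with $S\subseteq R\subseteq Q(S)$ and $\ell_S(R/S)=1$. Then $S$ is Gorenstein if and only if $\n:\n=R$.
\end{lem}

\begin{proof}
The conductor $S:R$ is the annihilator of the simple $S$-module $R/S$, so it equals $\n$. Thus $R\n=\n$, and
\[
R\subseteq S:\n=S:R\n=(S:R):\n=\n:\n.
\]
By (F), $S$ is Gorenstein exactly when the inclusion on the left is an equality.
\end{proof}

\begin{lem}\label{ideal}
Suppose that $R$ is not Gorenstein, and let $I$ be as in $(*)$. Then $\ell_R(R/I)=2$, $I:\m=\m$ and $I\cong\omega$.
\end{lem}

\begin{proof}
Pick $q\in(R:\m)\setminus R$. As $\m$ is not principal, $q\m\ne R$, and so $q\in\m:\m$. Thus $\m$ is not closed. Hence $I\ne\m$, and $\ell_R(\m/I)=1$. It follows that
\[
\m\subseteq I:\m\subseteq I:I=R.
\]
Since $1\notin I:\m$, we get $I:\m=\m$. Now (F) gives $I\cong\omega$.
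\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $R$ is Gorenstein, all five statements hold: take $S=R$ in (1) and $I=R$ in (5). So assume that $R$ is not Gorenstein.

$(1)\Rightarrow(2)$: Here $bg(R)=1$. If $(S,\n)$ attains this value, then $R=\n:\n\cong\End_S(\n)$ by Lemma \ref{ring}.

$(2)\Rightarrow(*)$ and $(1)$: Identify $R$ with $\n:\n$. Then $S\subsetneq R\subseteq S:\n$, so $\ell_S(R/S)=1$ by (F). Thus $\n$ is a proper closed ideal of $R$ with $\ell_R(R/\n)\le\ell_S(R/\n)=2$, which is $(*)$. By Lemma \ref{ideal} these two lengths are equal. So $S$ and $R$ have the same residue field, and (1) holds.

$(*)\Rightarrow(3)$: By Lemma \ref{ideal}, $\m=I:\m\cong\Hom_R(\m,\omega)$.

$(3)\Rightarrow(4)$: The dual of $0\to\m\to R\to k\to0$ is $0\to\omega\to\m^\dag\to k\to0$.

$(4)\Rightarrow(5)$: Take the image of $\omega$ in $\m$.

$(5)\Rightarrow(*)$: The ideal $I$ is proper as $R$ is not Gorenstein, and closed by (F).

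$(*)\Rightarrow(1)$, when $R/\m^2$ contains a field: By Lemma \ref{ideal}, the ring $R/I$ has length two, so it is a quotient of $R/\m^2$. It therefore has a coefficient field, as does every artinian local ring containing a field \cite[Theorem 28.3]{M}. Let $S\subseteq R$ be the preimage of this field. (If $R$ itself has a coefficient field $k$, one just takes $S=k+I$.) Then $S$ has maximal ideal $I$ and residue field $k$, and $\ell_S(R/S)=1$. By Remark \ref{sub} we may apply Lemma \ref{ring}. Since $I:I=R$, the ring $S$ is Gorenstein.
\end{proof}

\section{Proof of Theorem \ref{thB}}

The converse in Theorem \ref{thB} follows from the next bound. Kobayashi \cite[Section 2]{K} obtains it for complete rings with an infinite coefficient field, by applying his first theorem to the ring $k+\fa$. We write down the Gorenstein subring directly.

\begin{prop}\label{bound}
If $R$ contains a field and $\fa$ is a self-dual ideal of finite colength, then $bg(R)\le\ell_R(R/\fa)$.
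\end{prop}

\begin{proof}
If $\fa=R$, then $R$ is Gorenstein, so let $\fa\subseteq\m$. Dualizing $\fa\subseteq R$ embeds $\omega$ in $\fa^\dag\cong\fa$ with cokernel of finite length. Hence $\omega$ is isomorphic to a fractional ideal $K$. Isomorphic fractional ideals differ by a unit of $Q(R)$, so after rescaling $K$ we have $K:\fa=\fa$. Put $L=K:\m$. Then $\fa^2\subseteq K\subseteq L\subseteq\fa$, and $L/K$ is the socle of $R/K$. It has length one by (F).

Fix a coefficient field $k$ of $R/K$ and a decomposition of $k$-vector spaces
\[
\fa/K=\n/K\oplus L/K.
\]
Let $S\subseteq R$ be the preimage of $k\oplus\n/K$. It is a subring because $\n^2\subseteq K$, and Remark \ref{sub} applies to it. Its maximal ideal is $\n$, its residue field is $k$, and $\ell_S(R/S)=\ell_R(R/\fa)$. Every ideal of $R$ inside $S$ lies in $K$, since its image in $R/K$ meets the socle trivially.

Let $q\in S:\n$. Then $qK$ is an ideal of $R$ inside $S$, so $q\in K:K=R$. Write $q=s+x$ with $s\in S$ and $x\in\m$. Then $x\fa=x\n+xL\subseteq S$, whence $x\in K:\fa=\fa$. Therefore $S:\n\subseteq S+\fa=S+L$. As $\ell_S((S+L)/S)=1$, the ring $S$ is Gorenstein by (F).
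\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
It remains to prove the first assertion. If $bg(R)\le1$, then $R$ or $\m$ is self-dual by Theorem \ref{thA}. So let $(S,\n)$ attain the value $bg(R)=2$, and put $\fa=\n R$. Since $\ell_S(R/S)=2$, we have $\fa^2=\n^2R\subseteq S$. On the other hand $\fa\not\subseteq S$, because $R\not\subseteq S:\n$ by (F). Hence
\[
\n\subsetneq\fa\subseteq S:\fa\subsetneq S:\n,
\]
where the last inclusion is strict as $1\notin S:\fa$. But $\ell_S((S:\n)/\n)=2$, so $\fa=S:\fa$ and $\ell_R(R/\fa)\le\ell_S(R/\fa)=2$. Finally, $S:R\cong\Hom_S(R,S)$ is a canonical module of $R$ \cite[3.3.7]{BH}. Thus $\fa=S:\fa=(S:R):\fa\cong\fa^\dag$.
\end{proof}

\section{An example in mixed characteristic}

If $k$ has characteristic $p>0$, then the maximal ideal of any local subring as in (1) contains $p$; compare \cite{F}, where this constraint on maximal subrings appears. It can obstruct the implication $(5)\Rightarrow(1)$.

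\begin{ex}
Let $W$ be a discrete valuation ring whose maximal ideal is generated by a prime number $p$. One may take $W$ complete with algebraically closed residue field. Let $V=W[t]$ with $t^5=p$, a discrete valuation ring with uniformizer $t$, and put
\[
R=W+t^3V.
\]
This is a one-dimensional local domain with maximal ideal $\m=t^3V$. It is finite over $W$, so it has a canonical module. It is not Gorenstein, since $V\subseteq R:\m$ and $\ell_R(V/R)=2$. The module $V^\dag$ is a canonical module of $V$ \cite[3.3.7]{BH}, so $\m\cong V\cong V^\dag\cong\m^\dag$. Hence (3), (4) and (5) of Theorem \ref{thA} hold.

Suppose that (1) or (2) holds. The proof of Theorem \ref{thA} then gives a subring $(S,\n)$ such that $\n$ is a closed ideal of $R$ of colength two. In particular $\m^2\subseteq\n$. Also $p\in\n$, because $p$ is a nonunit of $S$. Therefore
\[
\n\supseteq pR+\m^2=t^5(R+tV)=t^5V\supseteq t^2\n.
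\]
So $t^2\in\n:\n=R$, which is false. Thus both (1) and (2) fail for $R$.
\end{ex}

The equivalence of (2) and (5) is sometimes quoted without a hypothesis on coefficient fields, for instance in \cite[Fact 3.4]{DK}. The example shows that some such hypothesis is needed.

\begin{thebibliography}{99}
\bibitem{A} H. Ananthnarayan, \emph{The Gorenstein colength of an Artinian local ring}, J. Algebra 320 (2008), 3438--3446.
\bibitem{AAM} H. Ananthnarayan, L. L. Avramov and W. F. Moore, \emph{Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012), 149--176.
\bibitem{B} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. 82 (1963), 8--28.
\bibitem{BGHHV} J. P. Brennan, L. Ghezzi, J. Hong, L. Hutson and W. V. Vasconcelos, \emph{Canonical degrees of Cohen--Macaulay rings and modules: a survey}, arXiv:2006.14401.
\bibitem{BV} J. P. Brennan and W. V. Vasconcelos, \emph{On the structure of closed ideals}, Math. Scand. 88 (2001), 3--16.
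\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{DK} S. Dey and S. Kumashiro, \emph{On partial trace ideals}, arXiv:2603.10464.
\bibitem{F} F. Franco Munoz, \emph{On minimal extensions of rings and applications}, arXiv:1712.02026.
\bibitem{HK} J. Herzog and E. Kunz (eds.), \emph{Der kanonische Modul eines Cohen--Macaulay-Rings}, Lecture Notes in Math. 238, Springer, 1971.
\bibitem{HV} C. Huneke and A. Vraciu, \emph{Rings that are almost Gorenstein}, Pacific J. Math. 225 (2006), 85--102.
\bibitem{K} T. Kobayashi, \emph{Local rings with self-dual maximal ideal}, arXiv:1812.10341.
\bibitem{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{T} W. Teter, \emph{Rings which are a factor of a Gorenstein ring by its socle}, Invent. Math. 23 (1974), 153--162.
\end{thebibliography}

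\end{document}
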